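\documentclass[aps,prd,amsmath,amsfonts,amssymb,nofootinbib]{revtex4}

\usepackage{bm}
\usepackage{slashed}

\begin{document}

\title{Asymmetric particle-antiparticle fields: classification and equivalence for arbitrary interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Asymmetric Dirac fields acquire a space-time dependent phase under Lorentz transformations, and their quantum electrodynamics is known to reproduce the standard one. We extend this equivalence to arbitrary spins and interactions, with the phase replaced by an arbitrary smooth matrix function. For local fields on a Hilbert space whose energy obeys a weak lower bound, we prove without perturbation theory that the matrix is necessarily generated by four commuting conserved charges. Every such theory is an ordinary Wightman theory whose four-momentum has been shifted by these charges. It has the same S-matrix, it has a CPT operator that leaves its parameters untouched, and its particles and antiparticles have identical survival probabilities. We prove the analogous classification for the actions of non-abelian gauge theories, with massless or massive vector bosons, and obtain the equivalence to all orders in perturbation theory. Finally, we find the asymmetric versions of the standard model with Dirac neutrinos. None of them is compatible with the relation $m^2=\kappa^2$ proposed between masses and asymmetry parameters.
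\end{abstract}

\maketitle

\section{Introduction}

A relativistic field is normally required to transform with a constant matrix $S$ under a Lorentz transformation $\Lambda$,
\begin{equation}
\phi'(\Lambda x)=S\,\phi(x).
\end{equation}
The asymmetric Dirac field introduced by Rigolin \cite{rig1,rig2} obeys instead
\begin{equation}
\Psi'(\Lambda x)=e^{i\kappa(\Lambda x-x)}S\,\Psi(x),
\label{riglaw}
\end{equation}
where the four numbers $\kappa^\mu$ are the same in every inertial frame. As a result, a particle and an antiparticle with the same wave vector have different energies.

In Ref.~\cite{rig2} this field was quantized, and a comparison of Feynman amplitudes showed that its quantum electrodynamics (QED) is empirically equivalent to the usual one. The scalar case had been treated in Ref.~\cite{rig0}. Reference \cite{rig2} left open what happens for non-abelian or massive gauge fields, where the phase is expected to become a space-time dependent matrix. It suggested that such a theory might relate boson and fermion masses, and that particles and antiparticles might decay at different rates while the Lorentz symmetry stays exact.

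One half of this problem is well understood. The parameter $\kappa_\mu$ enters the Lagrangian like the coefficient $a_\mu$ of Colladay and Kosteleck\'y, who showed that a position dependent phase removes it when it multiplies a conserved fermion number \cite{ck97,ck98}. A conserved charge is thus \textit{sufficient} to build an asymmetric theory, and the theory so built is equivalent to a standard one. What is missing is the converse, namely, whether a matrix valued transformation law can give anything else.

The classic theorems on internal and space-time symmetries \cite{cm67,lw70} do not decide this. They start from a representation of the Poincar\'e group, whereas the translations and Lorentz transformations of an asymmetric theory do not close into that group. Borchers and Buchholz \cite{bb85} showed, without Lorentz symmetry, that the four-momentum of a local theory can be chosen so that its spectrum has a Lorentz invariant lower boundary. They assume a spectrum in the forward cone, which fails here, and they do not obtain covariant fields.

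Our main goal is to prove the converse, which to our knowledge has not been done. We assume nothing about the functional form of the matrix, about how Lorentz transformations commute with translations, or about the existence of conserved charges. The key step is to show that the symmetries acting point by point on the fields span a finite dimensional algebra, even though they need not be constant.

In Sec.~\ref{fields} we list our assumptions and state the non-perturbative theorem, which is proved in Sec.~\ref{proof}. Its consequences for scattering, CPT, and stability are derived in Sec.~\ref{cons}. Gauge theories and the standard model are treated in Sec.~\ref{gauge}, and Sec.~\ref{con} contains our conclusions.

\section{The asymmetric fields}
\label{fields}

\subsection{The asymmetric Dirac field}

We set $\hbar=c=1$ and use the metric $\eta_{\mu\nu}=\mathrm{diag}(1,-1,-1,-1)$. We write $ax=a_\mu x^\mu$, $|k|$ for the Euclidean norm, and $\overline V_+$ for the closed forward cone. The free theory of Ref.~\cite{rig2} is defined by
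\begin{equation}
\mathcal L=\overline\Psi\,(i\slashed\partial+\slashed\kappa-im\gamma^5)\,\Psi ,
\label{free}
\end{equation}
and $\Psi=e^{i\kappa x}\,2^{-1/2}(1-i\gamma^5)\Psi_D$, with $\Psi_D$ a standard Dirac field. Its four-momentum is
\begin{equation}
P^\mu=\hat P^\mu-\kappa^\mu(N_c-N_d),
\label{freeP}
\end{equation}
where $\hat P^\mu$ is the standard one and $N_c$, $N_d$ count particles and antiparticles. Reference \cite{rig2} also imposes the mass formula
\begin{equation}
m^2=\kappa^2 .
\label{massformula}
\end{equation}
We do not assume it, and we examine it in Secs.~\ref{stab} and \ref{sm}.

Note that the spectrum of $P$ is not contained in $\overline V_+$. If $|\kappa^0|>m$, the energy is not even bounded from below. It is, however, at least $-n|\kappa^0|$ on states with at most $n$ quanta. This is the property we will retain.

\subsection{General assumptions}

We denote by $g$ an element of $SL(2,\mathbb C)$ and by $\Lambda=\Lambda(g)$ the associated Lorentz transformation. An \textit{asymmetric field theory} is defined by the following properties.

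\begin{enumerate}
\item[(A)] There are $N$ Hermitian operator valued tempered distributions $\Phi_j(x)$, collected in a column $\Phi(x)$, and a vacuum $|0\rangle$ in a Hilbert space $\mathcal H$. Let $\mathcal D_n$ be the span of the vectors obtained by applying at most $n$ smeared fields to $|0\rangle$. The union of the $\mathcal D_n$ is dense. No nonzero combination $\sum_jc_j\Phi_j(x)$ with constant complex coefficients annihilates $|0\rangle$.

\item[(B)] There is a strongly continuous unitary representation $T(a)=e^{iPa}$ of the translations, which fixes $|0\rangle$, with $T(a)\Phi(x)T(a)^{-1}=\Phi(x+a)$.

\item[(C)] There is a strongly continuous unitary representation $U(g)$ of $SL(2,\mathbb C)$, which fixes $|0\rangle$, such that for test functions of compact support
\begin{equation}
U(g)\Phi(x)U(g)^{-1}=M(g,x)^{-1}\Phi(\Lambda x).
\label{law}
\end{equation}
Here $M(g,x)$ is an invertible $N\times N$ matrix, continuous in $(g,x)$ and smooth in $x$.

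\item[(D)] The energy $H=P^0$ is bounded from below on each $\mathcal D_n$. The bound may depend on $n$.

\item[(E)] Each component is of Bose or Fermi type, $M$ does not mix the two types, and the usual commutators or anticommutators vanish at spacelike separations. The cluster property holds, i.e., $T(0,\mathbf a)\to|0\rangle\langle0|$ weakly as $|\mathbf a|\to\infty$.
\end{enumerate}

A complex field counts as two Hermitian ones. The last condition in (A) only removes redundant components. We do not require $M$ to be unitary or to factor into spin and flavor parts. The theory (\ref{free}) satisfies (A)--(E) for every $\kappa^\mu$.

\subsection{The main result}

\noindent\textbf{Theorem 1.} \textit{Assume (A)--(E). There are four unique commuting matrices $K_\mu$, diagonalizable with real eigenvalues, and a representation $S(g)$ commuting with them, such that}
\begin{equation}
\boxed{M(g,x)=e^{iK(\Lambda x-x)}S(g).}
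\label{Mform}
\end{equation}
\textit{There are commuting self-adjoint charges $Q_\mu$, which annihilate the vacuum and commute with $T$ and $U$, such that}
\begin{equation}
e^{iQy}\Phi(x)e^{-iQy}=e^{-iKy}\Phi(x),\qquad y\in\mathbb R^4 .
\label{charge}
\end{equation}
\textit{Moreover, with}
\begin{equation}
\boxed{\phi(x)=e^{-iKx}\Phi(x),\qquad \hat P_\mu=P_\mu+Q_\mu ,}
\label{untwist}
\end{equation}
\textit{the operators $e^{i\hat Pa}$ and $U(g)$ represent the (covering of the) Poincar\'e group, and the fields $\phi$ satisfy all the Wightman axioms \cite{sw}, including the spectrum condition.}

\textit{Conversely, take a Wightman theory of linearly independent Hermitian fields $\phi$ with normal commutation relations, and charges $Q_\mu$ and matrices $K_\mu$ with the above properties. Then $\Phi=e^{iKx}\phi$ and $P=\hat P-Q$ satisfy (A)--(E).}

\medskip

Equations (\ref{riglaw}) and (\ref{freeP}) are therefore typical of the general case. Whenever convenient, we use complex combinations of the fields that diagonalize the $K^\mu$, and we call their eigenvalues $\kappa_j^\mu$.

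\textit{Remark.} The theorem is not a consequence of the group law alone. Consider complex Gaussian white noise on $\mathbb R^4$, a commuting field with $\langle\Phi(x)\Phi^\dagger(y)\rangle=\delta^{(4)}(x-y)$. Every local phase rotation is unitarily implemented and fixes the vacuum. Hence (A)--(C) and (E) hold with $M=e^{i[\theta(\Lambda x)-\theta(x)]}$ for any smooth real $\theta$. Assumption (D) cannot be dropped.

\section{Proof of the classification}
\label{proof}

\subsection{The commutator of translations and Lorentz transformations}

The failure of $T$ and $U$ to represent the Poincar\'e group is measured by
\begin{equation}
C(g,a)=T(-\Lambda a)\,U(g)\,T(a)\,U(g)^{-1}.
\label{loop}
\end{equation}
This unitary operator fixes the vacuum. By (B) and (C),
\begin{equation}
C(g,a)\Phi(\Lambda x)C(g,a)^{-1}=M(g,x)M(g,x+a)^{-1}\Phi(\Lambda x),
\label{loopfield}
\end{equation}
so it is a symmetry that moves no point of space-time.

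Such symmetries need not act by constant matrices. For two free fields of equal mass and different $\kappa$, for instance, a flavor rotation $u$ acts as $e^{iKx}ue^{-iKx}$. We must therefore control them by other means.

\subsection{The fields at complex time}

Let $F_j(x)=\Phi_j(x)|0\rangle$, and let $\mathcal H_1$ be the closed span of the smeared vectors $F_j(f)$. It is invariant under $T$ and $U$. By the Bochner--Schwartz theorem there is a positive matrix of tempered measures $\mu_{jl}$ with
\begin{equation}
\langle F_j(f)|F_l(f')\rangle=\int\tilde f^{\,*}\tilde f'\,d\mu_{jl},\qquad
\tilde f(p)=\int d^4x\,f(x)e^{ipx}.
\end{equation}
By (D), the trace $\mu=\sum_j\mu_{jj}$ is supported in a half-space $p^0\ge-E_0$. The map $\tilde f\mapsto F_j(f)$ extends to a contraction $w\mapsto F_j[w]$ from $L^2(\mu)$ to $\mathcal H_1$, and $P$ corresponds to multiplication by $p$.

We first show that a remnant of the spectrum condition survives. In the language of Ref.~\cite{svw}, the wave front set of the vector valued distribution $F_j$ lies in the forward cone.

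\medskip
\noindent\textbf{Lemma 1.} \textit{Let $h\in C_c^\infty(\mathbb R^4)$, and let $\Gamma$ be a closed cone with $\Gamma\cap\overline V_+=\{0\}$. Then $\|F_j(he^{-ikx})\|$ decreases faster than any power of $|k|$ for $k\in\Gamma$.}

\textit{Proof.} Equation (\ref{law}) gives
\begin{equation}
U(g)F_j(he^{-ikx})=\sum_lF_l\big(h_{jl}\,e^{-i(\Lambda k)x}\big),
\end{equation}
where the test functions $h_{jl}(x)=h(\Lambda^{-1}x)[M(g,\Lambda^{-1}x)^{-1}]_{jl}$ do not depend on $k$. Since $U(g)$ is unitary,
\begin{equation}
\|F_j(he^{-ikx})\|\le\sum_l\left(\int|\tilde h_{jl}(p-\Lambda k)|^2\,d\mu(p)\right)^{1/2}.
\end{equation}
Suppose $(\Lambda k)^0\le-\epsilon|k|$ with $\epsilon>0$. Then $|p-\Lambda k|\ge\epsilon|k|-E_0$ on the support of $\mu$. As $\tilde h_{jl}$ is a Schwartz function and $\mu$ is tempered, the right hand side decreases faster than any power. Every $k\notin\overline V_+$ has a conic neighborhood on which the supposition holds for some $g$ and $\epsilon$. Finitely many of these neighborhoods cover $\Gamma\setminus\{0\}$. \hfill$\square$
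\medskip

Choose $h$ with $|\tilde h|\ge1$ on the unit ball. Then $\sum_j\|F_j(he^{-ikx})\|^2$ bounds the $\mu$-measure of the unit ball centered at $k$. By Lemma 1, all moments of $\mu$ over the cone $2p^0\le|\mathbf p|$ are finite. Outside this cone, $e^{-\tau p^0}$ decays exponentially in $|p|$ for $\tau>0$. We can therefore define the vectors
\begin{equation}
F_j(z)=F_j[e^{ipz}],\qquad z=(x^0+i\tau,\mathbf x),\quad\tau>0 .
\end{equation}
They are norm continuous in $z$ and holomorphic in $z^0$. They have three further properties.

(i) \textit{For each $z$, the $N$ vectors $F_j(z)$ are linearly independent.} Since $e^{ipz}$ has no zeros, $\sum_jc_jF_j(z)=0$ forces the positive measure $\sum_{jl}c_j^*c_l\mu_{jl}$ to vanish. Then $c=0$ by (A).

(ii) \textit{As $z$ varies, they span a dense subspace of $\mathcal H_1$.} Indeed,
\begin{equation}
\int d^4x\,f(x)F_j(x^0+i\tau,\mathbf x)=e^{-\tau H}F_j(f)\longrightarrow F_j(f)\quad\text{as }\tau\to0 .
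\label{bv}
\end{equation}

(iii) \textit{Let $\Delta(z)$ be a polynomial in finitely many functions $\langle\psi|F_j(z)\rangle$, $\psi\in\mathcal H_1$. The same polynomial in the distributions $\langle\psi|F_j(x)\rangle$ is well defined. If it vanishes near $(t_*,\mathbf x_*)$, then $\Delta(z^0,\mathbf x_*)=0$ for all $z^0$.}

To prove (iii) we use H\"ormander's product \cite{hor,cp,bdh}. The distributions with wave front set in $\mathbb R^4\times(\overline V_+\setminus\{0\})$ form a commutative algebra containing the smooth functions, because $\overline V_+\setminus\{0\}$ is closed under addition. The product is sequentially continuous in the following sense. A sequence converges if it converges as distributions and if its localized Fourier transforms, multiplied by any power of $|k|$, converge uniformly on every cone $\Gamma$ as in Lemma 1.

By Lemma 1, $\langle\psi|F_j(x)\rangle$ belongs to this algebra. It is the limit of $\langle\psi|F_j(z)\rangle$ in the stated sense, by Eq.~(\ref{bv}), Lemma 1, and
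\begin{equation}
|\langle\psi|(e^{-\tau H}-1)F_j(he^{-ikx})\rangle|\le\|(e^{-\tau H}-1)\psi\|\,\|F_j(he^{-ikx})\| .
\end{equation}
Hence the polynomial in the distributions is the boundary value of $\Delta(z)$. If it vanishes near $(t_*,\mathbf x_*)$, smear $\Delta$ in $\mathbf x$ with a test function supported close to $\mathbf x_*$. The result is holomorphic in the upper half-plane and has zero distributional boundary value on an interval, so it vanishes identically \cite{sw}. Continuity in $\mathbf x$ gives (iii).

\subsection{Pointwise operators}

We call a bounded operator $B$ on $\mathcal H_1$ \textit{pointwise} if there is a smooth matrix function $b(x)$, its \textit{symbol}, such that
\begin{equation}
BF_j(x)=\sum_lb_{jl}(x)F_l(x).
\label{pointwise}
\end{equation}
The product $B_1B_2$ of two such operators has the symbol $b_2b_1$. Let $\mathcal B$ be the unital $*$-algebra of all $B$ for which both $B$ and $B^\dagger$ are pointwise.

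\medskip
\noindent\textbf{Lemma 2.} \textit{The symbol of a pointwise operator is unique, and $\dim\mathcal B\le N^2$.}

\textit{Proof.} Suppose $\sum_lc_l(x)F_l(x)=0$ with smooth $c_l$, and $c_s(x_*)\ne0$ for some $s$ and $x_*$. Put $z_*=(i,\mathbf x_*)$ and $G_{rl}(x)=\langle F_r(z_*)|F_l(x)\rangle$. Then $Gc=0$. Multiplying by the adjugate of $G$ in the algebra of (iii), we get $(\det G)\,c_s=0$. So $\det G$ vanishes near $x_*$, and (iii) gives $\det G(z_*)=0$. But $G(z_*)$ is the Gram matrix of linearly independent vectors. This contradiction proves uniqueness.

Next, let $\mathcal V_z$ be the span of $F_1(z),\dots,F_N(z)$. We claim that a pointwise $B$ maps $\mathcal V_z$ into itself. Fix $j$ and $\psi_0,\dots,\psi_N\in\mathcal H_1$. Consider the determinant of order $N+1$ whose $r$-th row is
\begin{equation}
\big(\langle B^\dagger\psi_r|F_j\rangle,\ \langle\psi_r|F_1\rangle,\ \dots,\ \langle\psi_r|F_N\rangle\big).
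\end{equation}
At real $x$, Eq.~(\ref{pointwise}) expresses the first column as a combination of the others with smooth coefficients. The determinant thus vanishes as a distribution and, by (iii), at every $z$. Since the $\psi_r$ are arbitrary, $BF_j(z),F_1(z),\dots,F_N(z)$ are linearly dependent. The claim follows from (i).

Now let $B\in\mathcal B$. Both $B$ and $B^\dagger$ preserve $\mathcal V_z$, so $B$ commutes with the orthogonal projection $\Pi_z$ onto $\mathcal V_z$. By (i), $\Pi_z$ has rank $N$ and is norm continuous in $z$. If $\|\Pi_z-\Pi_{z'}\|<1$, then $\Pi_{z'}$ maps $\mathcal V_z$ onto $\mathcal V_{z'}$. In that case $B\Pi_z=0$ implies $B\Pi_{z'}\Pi_z=\Pi_{z'}B\Pi_z=0$, and hence $B\Pi_{z'}=0$. The same holds with $z$ and $z'$ exchanged.

The set of $z$ with $B\Pi_z=0$ is therefore open and closed in a connected domain. If it is not empty, (ii) gives $B=0$. So $\mathcal B$ acts faithfully on a single $N$-dimensional space $\mathcal V_z$. \hfill$\square$
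\medskip

Conjugation by $T(a)$ or $U(g)$ maps $\mathcal B$ into itself. The symbols change as
\begin{equation}
T(a):\ b'(x)=b(x-a),\qquad U(g):\ b'(\Lambda x)=M(g,x)\,b(x)\,M(g,x)^{-1}.
\label{conj}
\end{equation}
Furthermore, $C(g,a)$ restricted to $\mathcal H_1$ is unitary and has an invertible symbol, by Eq.~(\ref{loopfield}). Its adjoint has the inverse symbol, so it belongs to $\mathcal B$.

\subsection{The splitting of the symmetry group}

The next step is purely algebraic. It is in the spirit of the work of Bargmann and Michel on extensions of the Poincar\'e group \cite{bar54,mic65}. We give it in a form that can be used again in Sec.~\ref{gauge}.

\medskip
\noindent\textbf{Lemma 3.} \textit{Let $T$ and $U$ be strongly continuous unitary representations of $\mathbb R^4$ and $SL(2,\mathbb C)$ on a Hilbert space. Let $\mathcal B$ be a finite dimensional unital $*$-algebra of bounded operators that is normalized by $T$ and $U$ and contains all the operators (\ref{loop}). Then there are commuting self-adjoint $Q_\mu\in\mathcal B$, which commute with $T$ and $U$, such that}
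\begin{equation}
C(g,a)=e^{iQ(\Lambda a-a)} .
\label{split}
\end{equation}

\textit{Proof.} The algebra $\mathcal B$ is a direct sum of full matrix algebras, which we call blocks. Both groups are connected and act continuously, so they preserve each block and its trace. Thus $SL(2,\mathbb C)$ acts unitarily for the trace inner product. It has no nontrivial finite dimensional unitary representation, so $U$ commutes with $\mathcal B$.

The translations act on $\mathcal B$ through four commuting derivations. These are inner, of the form $i[R_\mu,\cdot\,]$, with $R_\mu\in\mathcal B$ self-adjoint and traceless in each block. The commutator $[R_\mu,R_\nu]$ is central and traceless in each block, so it vanishes. Therefore $T$ commutes with the $R_\mu$, and
\begin{equation}
T'(a)=T(a)e^{-iRa}
\end{equation}
is a representation that commutes with $\mathcal B$.

The operator (\ref{loop}) built from $T'$ is $C'(g,a)=e^{iR\Lambda a}C(g,a)e^{-iRa}$. It lies in $\mathcal B$ and commutes with $\mathcal B$, so it is a phase $\omega(g,a)$ in each block. In a given block,
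\begin{equation}
U(g)T'(a)U(g)^{-1}=\omega(g,a)\,T'(\Lambda a).
\end{equation}
This shows that $\omega$ is a continuous character in $a$. We write $\omega=e^{i\zeta(g)\Lambda a}$, with $\zeta(g)\in\mathbb R^4$ continuous in $g$. The group law of $U$ gives
\begin{equation}
\zeta(g_1g_2)=\zeta(g_1)+\Lambda(g_1)\zeta(g_2).
\end{equation}
Hence the matrices $\left(\begin{smallmatrix}\Lambda&\zeta\\0&1\end{smallmatrix}\right)$ form a five dimensional representation of $SL(2,\mathbb C)$. By complete reducibility it has a fixed vector $(\zeta_0,1)$. This means that $\zeta(g)=\zeta_0-\Lambda\zeta_0$, i.e., $\omega=e^{i\zeta_0(\Lambda a-a)}$.

Let $Z_\mu$ be the central element of $\mathcal B$ equal to $(\zeta_0)_\mu$ in each block. Then $Q_\mu=Z_\mu-R_\mu$ has all the required properties. \hfill$\square$

\subsection{The conserved charges}

We can now finish the proof of Theorem 1. Apply Lemma 3 on $\mathcal H_1$. The resulting operators commute with $T$, so their symbols are constant by Eq.~(\ref{conj}) and Lemma 2. We call these symbols $-K_\mu$. They commute because the operators do. They also satisfy the minimal polynomials of these self-adjoint operators, so they are diagonalizable with real eigenvalues. Since the operators commute with $U$, Eq.~(\ref{conj}) shows that $K_\mu$ commutes with $M(g,x)$.

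Comparing the symbols of the two sides of Eq.~(\ref{split}), we get
\begin{equation}
M(g,x)M(g,x+a)^{-1}=e^{-iK(\Lambda a-a)} .
\label{Mloop}
\end{equation}
At $x=0$ this is Eq.~(\ref{Mform}), with $S(g)=M(g,0)$. The group law of $U$ and Lemma 2 give $M(g_1g_2,x)=M(g_1,\Lambda(g_2)x)M(g_2,x)$, so $S$ is a representation. Equation (\ref{Mloop}) determines $K_\mu$ uniquely.

So far the charges are defined only on $\mathcal H_1$. To extend them to the interacting theory, let $g_0$ be a rotation by $\pi$ about an axis followed by a nontrivial boost along that axis. Its Lorentz matrix $\Lambda_0$ does not have the eigenvalue $1$. We can thus define, on all of $\mathcal H$,
\begin{equation}
\boxed{X(y)=C\big(g_0,(\Lambda_0-1)^{-1}y\big).}
\label{X}
\end{equation}
This unitary operator fixes the vacuum. By Eqs.~(\ref{loopfield}) and (\ref{Mloop}),
\begin{equation}
X(y)\Phi(x)X(y)^{-1}=e^{-iKy}\Phi(x).
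\end{equation}
A unitary operator that fixes the vacuum is determined by its action on the fields. Therefore $X$ is a representation of $\mathbb R^4$ commuting with $T$ and $U$. It is strongly continuous by Eq.~(\ref{X}), so $X(y)=e^{iQy}$, and Eq.~(\ref{charge}) holds. The vector $\Phi_{j_1}(f_1)\cdots\Phi_{j_n}(f_n)|0\rangle$ has charge $Q=-\sum_r\kappa_{j_r}$. Hence $\mathcal H$ is the direct sum of the joint eigenspaces $\mathcal H_\kappa$ of the $Q^\mu$, and $Q^\mu$ is bounded on each $\mathcal D_n$.

It remains to check the Wightman axioms. The matrix $e^{-iKy}$ maps Hermitian fields to Hermitian fields, so it is real in the Hermitian basis. It does not mix Bose and Fermi components, by Eq.~(\ref{Mloop}). As a function of $y$, it is bounded together with all its derivatives. The fields $\phi$ are thus Hermitian, tempered, and local, and they generate the same spaces $\mathcal D_n$. With $\hat T(a)=T(a)X(a)=e^{i\hat Pa}$ we have
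\begin{equation}
\hat T(a)\phi(x)\hat T(a)^{-1}=\phi(x+a),\qquad
U(g)\phi(x)U(g)^{-1}=S(g)^{-1}\phi(\Lambda x).
\end{equation}
These relations imply $U(g)\hat T(a)U(g)^{-1}=\hat T(\Lambda a)$.

The closure of $\mathcal D_n$ is invariant under this Poincar\'e representation. On it, $\hat H=H+Q^0$ is bounded from below by (D). A Lorentz invariant set on which $p^0$ is bounded from below lies in $\overline V_+$, so the spectrum condition holds. Finally, $\hat T$ and $T$ differ by a phase on each $\mathcal H_\kappa$ and agree on $\mathcal H_{\kappa=0}$, which contains the vacuum. So $\hat T$ has the cluster property, and the vacuum is unique.

For the converse, (B), (C), and (E) follow by reading the same relations backwards and using the cluster property of Wightman theories \cite{sw}. Property (D) holds because $\hat H\ge0$ and $Q^0$ is bounded on $\mathcal D_n$. As for (A), components with different $\kappa_j$ create orthogonal vectors from the vacuum. A combination of components with the same $\kappa_j$ is a phase times a Wightman field, and a nonzero Wightman field cannot annihilate the vacuum \cite{sw}. This completes the proof. \hfill$\square$

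\section{Scattering, CPT, and stability}
\label{cons}

\subsection{The S-matrix}

Since $e^{-iHt}=e^{iQ^0t}e^{-i\hat Ht}$, every operator commuting with $Q^0$ has the same time evolution in the asymmetric and in the standard theory. All transition probabilities from states of definite $Q^0$ coincide as well. In particular, starting from the same state of definite charges, or from a mixture of such states, the asymmetric dynamics produces no excess of matter beyond that of the standard dynamics.

Suppose now that $\hat P$ has isolated mass shells, so that the Haag--Ruelle construction applies \cite{haag,ruelle}. Let $O$ be a polynomial in the smeared fields that creates a one-particle state of mass $m$ from the vacuum. We may take $O$ to carry a definite charge $\kappa$. For a positive frequency Klein-Gordon wave packet $\hat f$,
\begin{equation}
\int d^3x\,\hat f(x)\,\hat T(x)O\hat T(x)^{-1}=\int d^3x\,f(x)\,T(x)OT(x)^{-1},\qquad f=e^{i\kappa x}\hat f .
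\label{HR}
\end{equation}
The packet $f$ obeys the asymmetric dispersion relation
\begin{equation}
E=\sqrt{m^2+|\mathbf p+\bm\kappa|^2}-\kappa^0 .
\end{equation}
The scattering states of the two theories are limits, as $x^0\to\pm\infty$, of products of the left or of the right hand sides of Eq.~(\ref{HR}) applied to the vacuum. They are therefore the same vectors, and the S-matrices are equal. This includes bound states and does not rely on Eq.~(\ref{massformula}).

\subsection{The CPT operation}

The CPT operation of Ref.~\cite{rig2} includes the replacement $\kappa^\mu\to-\kappa^\mu$, so it relates two different values of the parameters. Theorem 1 provides an operation within one and the same theory.

Since $K_\mu$ commutes with $S(g)$, we can choose components of definite $\kappa_j$ that belong to irreducible Lorentz multiplets. The CPT theorem for Wightman fields \cite{sw} gives an antiunitary $\Theta$ that fixes the vacuum, with $\Theta\phi_j(x)\Theta^{-1}=\epsilon_j\phi_j^\dagger(-x)$ and constant phases $\epsilon_j$. It commutes with $\hat P$. It reverses $Q$, because $\phi_j$ and $\phi_j^\dagger$ have opposite charges. In terms of the asymmetric variables,
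\begin{equation}
\Theta\Phi_j(x)\Theta^{-1}=\epsilon_j\,e^{-2i\kappa_jx}\,\Phi_j^\dagger(-x),\qquad
\Theta P\Theta^{-1}=P+2Q .
\end{equation}

Let $\psi$ be any normalized state of definite $Q^0$, such as a wave packet of an unstable particle, and let $\bar\psi=\Theta\psi$. Antiunitarity gives $\langle\bar\psi|e^{-i\hat Ht}|\bar\psi\rangle=\langle\psi|e^{-i\hat Ht}|\psi\rangle$. Replacing $\hat H$ by $H$ multiplies the two sides by opposite phases. Thus, at all times,
\begin{equation}
\boxed{|\langle\bar\psi|e^{-iHt}|\bar\psi\rangle|^2=|\langle\psi|e^{-iHt}|\psi\rangle|^2 .}
\end{equation}
Particles and antiparticles have the same decay law, whatever the gap between their energies. Partial rates can differ only through the ordinary CP violation of the theory of $\phi$.

Unequal decay rates were obtained in Ref.~\cite{rig0} by adding interactions that break the Lorentz symmetry. We see that, given the other assumptions, this breaking is unavoidable. This is the counterpart, for the general law (\ref{law}), of the known link between CPT violation and Lorentz violation \cite{gre02}.

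\subsection{Positivity of the energy and the mass formula}
\label{stab}

Let $m_\kappa$ be the bottom of the spectrum of the invariant mass $(\hat P^2)^{1/2}$ on $\mathcal H_\kappa$. By Lorentz invariance it is also the bottom of the spectrum of $\hat H$ there, so $\inf H=m_\kappa-\kappa^0$ on $\mathcal H_\kappa$. The operator $\Theta$ gives $m_{-\kappa}=m_\kappa$. Therefore
\begin{equation}
H\ge0\quad\Longleftrightarrow\quad m_\kappa\ge|\kappa^0|\ \text{ for every charge }\kappa\text{ that occurs.}
\end{equation}

Suppose that $H\ge0$ and that a particle of mass $m$ obeys Eq.~(\ref{massformula}). Then
\begin{equation}
m_\kappa\ge|\kappa^0|=\sqrt{m^2+|\bm\kappa|^2}\ge m .
\end{equation}
No state with its charges has an invariant mass below $m$, so \textit{the particle has no open decay channel}. If its mass shell belongs to the spectrum, then $m_\kappa\le m$, which also forces $\bm\kappa=0$. The mass formula is thus incompatible with decays in a theory whose vacuum has the lowest energy.

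\section{Gauge theories}
\label{gauge}

Charged fields in a covariant gauge act on a space with an indefinite metric, so Theorem 1 does not apply to them. We now prove a second classification, directly for the action. It needs neither a positive metric nor an energy bound, and it contains the QED of Ref.~\cite{rig2}.

\subsection{The Lagrangian density}

Let $\Phi$ consist of finitely many real scalars $\varphi$, left-handed spinors $\chi$, and real vectors $A_\mu$. All internal indices, including color, are called flavor indices. The action $I=\int d^4x\,\mathcal L$ is evaluated on fields of compact support. We assume the following.

\begin{enumerate}
\item[(F)] $\mathcal L$ is a real polynomial in the fields and their derivatives, with constant coefficients and no constant term. It contains the kinetic terms
\begin{equation}
\tfrac12(\partial_\mu\varphi)^2+i\chi^\dagger\bar\sigma^\mu\partial_\mu\chi-\tfrac14(\partial_\mu A_\nu-\partial_\nu A_\mu)^2 .
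\end{equation}
Every other bilinear term of type $\varphi\varphi$, $\chi^\dagger\chi$, or $AA$ has fewer derivatives than the corresponding kinetic term. No covariance is assumed for the remaining coefficients.

\item[(G)] $I$ is invariant under
\begin{equation}
\Phi'(\Lambda x)=[S(g)\otimes u(g,x)]\,\Phi(x),
\label{lawG}
\end{equation}
acting separately on the three types of field. Here $S(g)$ is the usual spin matrix and $u(g,x)$ is a unitary flavor matrix, real for real fields. It is continuous in $(g,x)$, smooth in $x$, and obeys $u(g_1g_2,x)=u(g_1,\Lambda(g_2)x)\,u(g_2,x)$.
\end{enumerate}

Equation (\ref{lawG}) is the non-abelian transformation law anticipated in Ref.~\cite{rig2}. It allows the gauge bosons themselves to be asymmetric.

\medskip
\noindent\textbf{Theorem 2.} \textit{Assume (F). Then (G) holds if and only if $u(g,x)=e^{iK(\Lambda x-x)}$ and, up to a total derivative,}
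\begin{equation}
\boxed{\mathcal L(\Phi,\partial_\mu)=\hat{\mathcal L}(\Phi,\partial_\mu-iK_\mu).}
\label{Lform}
\end{equation}
\textit{Here $\hat{\mathcal L}$ defines a Poincar\'e invariant action in the ordinary sense, and the $K_\mu$ are constant commuting Hermitian flavor matrices that generate global symmetries $e^{iKy}$ of $\hat{\mathcal L}$.}

\textit{Proof.} Assume (G). The transformations are linear, so each of the three bilinear parts listed in (F) is separately invariant. Fix one of them. It defines a formally self-adjoint differential operator
\begin{equation}
\mathcal E=\sigma(i\partial)\otimes1+\mathcal E_{r-1}(i\partial)+\text{terms of lower order},
\end{equation}
where $r=1$ or $2$ is the degree of $\sigma$ and $\mathcal E_{r-1}$ is homogeneous of degree $r-1$. Up to a constant factor, $\sigma(p)$ is $p^2$, $\bar\sigma^\mu p_\mu$, or $p^2\eta^{\alpha\beta}-p^\alpha p^\beta$.

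Let $\mathcal N$ be the group of smooth unitary flavor matrices $n(x)$, real for real fields, that preserve this bilinear part. They satisfy $[\mathcal E,1\otimes n]=0$. The terms of order $r-1$ in this equation give
\begin{equation}
i\,\frac{\partial\sigma}{\partial p_\mu}\otimes\partial_\mu n+[\mathcal E_{r-1}(p),1\otimes n]=0 .
\label{sub}
\end{equation}
The four matrix valued polynomials $\partial\sigma/\partial p_\mu$ are linearly independent in each case. For vectors this is seen by contracting with $\eta_{\alpha\beta}$, which gives $6p^\mu$. Choose four linear functionals dual to them, acting on polynomials with values in spin matrices. Applying these to Eq.~(\ref{sub}), we obtain
\begin{equation}
\partial_\mu n=i[a_\mu,n],
\end{equation}
with constant flavor matrices $a_\mu$ that do not depend on $n$. Integration along rays from the origin gives $n(x)=e^{iax}n(0)e^{-iax}$.

Hence the complex span $\mathcal B$ of $\mathcal N$ is a finite dimensional $*$-algebra of multiplication operators on the space of square integrable flavor vectors $f(x)$. On this Hilbert space we define the strongly continuous unitary representations
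\begin{equation}
[T(a)f](x)=f(x-a),\qquad[U(g)f](\Lambda x)=u(g,x)f(x).
\end{equation}
The operator (\ref{loop}) is then
\begin{equation}
[C(g,a)f](\Lambda x)=u(g,x+a)u(g,x)^{-1}f(\Lambda x).
\end{equation}
The spin matrix $S(g)$ cancels in this commutator, and also when a flavor rotation is conjugated by (\ref{lawG}). The invariance of $I$ thus implies that $C(g,a)\in\mathcal N$ and that $T$ and $U$ normalize $\mathcal B$.

Lemma 3 now gives four commuting self-adjoint multiplication operators, which we call $K_\mu$. They commute with translations, so they are constant Hermitian matrices, and
\begin{equation}
u(g,x)=e^{iK(\Lambda x-x)}u(g,0).
\end{equation}
By the group law, $u(g,0)$ is a finite dimensional unitary representation of $SL(2,\mathbb C)$. It is therefore trivial.

We do this for the three types of field. The commutator (\ref{X}) then acts on all fields as the constant rotation $e^{iKy}$. It is a product of symmetries, so it leaves $I$ invariant. In a basis of definite $\kappa_j$, the monomials of $\mathcal L$ with a given nonzero total charge must then add up to a total derivative, and we discard them.

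Now put $\Phi=e^{iKx}\phi$. The phases cancel in every remaining monomial, and $\partial_\mu$ becomes $\partial_\mu+iK_\mu$. The resulting density $\hat{\mathcal L}(\phi,\partial_\mu)$ has constant coefficients, is invariant under $e^{iKy}$, and satisfies Eq.~(\ref{Lform}). The law (\ref{lawG}) becomes $\phi'(\Lambda x)=S(g)\phi(x)$, so the action is Poincar\'e invariant in the ordinary sense.

Conversely, the same substitution turns the ordinary Lorentz invariance of such an action into (G). This direction is the field redefinition of Refs.~\cite{ck97,ck98}. \hfill$\square$
\medskip

The selection rule found in Ref.~\cite{rig2} for particular monomials is thus the conservation of the charges $K_\mu$. Promoting the phase to a matrix brings no further freedom, since the four matrices can always be diagonalized together.

\subsection{Feynman rules in momentum space}

Let $\hat{\mathcal L}$ be a renormalizable Yang-Mills theory with scalars and spinors. Its $R_\xi$ gauge fixing and ghost terms are built from the structure constants, the generators acting on the scalars, and the vector-scalar mixing matrix. These all occur as coefficients of $\hat{\mathcal L}$, so they are invariant under $e^{iKy}$. If the ghosts are given the same $K_\mu$ as the vectors, Eq.~(\ref{Lform}) extends to the gauge fixed theory.

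Every propagator and vertex is then the standard one, with the momentum $p$ of a line of species $j$ replaced by
\begin{equation}
\hat p=p+\kappa_j .
\end{equation}
The charge $\kappa$ is conserved along each propagator and at each vertex. Conservation of the momenta $p$ is therefore equivalent to conservation of the momenta $\hat p$. Written in terms of the $\hat p$, the integrand of every graph is identical to the standard one.

The counterterm of a graph has the same external lines as the graph, so it conserves $\kappa$ too. Any $\kappa$-conserving renormalization scheme of the standard theory, applied in the variables $\hat p$, thus renormalizes the asymmetric theory and gives the same amplitudes to all orders. Phase space elements and group velocities are unchanged by the shift, so cross sections and decay rates agree as well.

In particular, the asymmetry cannot improve the high energy behavior of massive vector bosons. An asymmetric theory with explicit vector masses is renormalizable only if its standard counterpart is.

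\subsection{The standard model}
\label{sm}

We now take for $\hat{\mathcal L}$ the standard model in the unitary gauge, with three Dirac neutrinos. We assume that the fermion masses are nonzero and non-degenerate, and that no entry of the quark or lepton mixing matrix vanishes. By Theorem 2, we only need to find the generators of its linear flavor symmetries.

Such a generator acts on the twelve vectors by a real antisymmetric matrix that preserves the cubic couplings. It is therefore an inner derivation of $su(3)\oplus su(2)\oplus u(1)$. It also preserves the vector mass matrix, and hence the photon direction, so its $su(2)$ part is a rotation about the third axis. After subtracting a color generator and a multiple of the electric charge, it leaves all vectors fixed. It also leaves fixed the single real scalar.

What remains commutes with the gauge generators on the fermions. The six types of fermion multiplet are inequivalent, so it acts only on generation indices. For each Dirac mass matrix $\mathsf m$, invariance requires $X_L\mathsf m=\mathsf mX_R$, where $X_L$ and $X_R$ are the Hermitian generation matrices of the two chiralities. Then $X_L$ commutes with $\mathsf m\mathsf m^\dagger$. So $X_L$ and $X_R$ are diagonal and equal in the mass basis.

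The two members of a doublet share the same $X_L$. If $V$ is the quark mixing matrix, the eigenvalues $x_{u_i}$ and $x_{d_j}$ therefore obey
\begin{equation}
(x_{u_i}-x_{d_j})V_{ij}=0 ,
\end{equation}
and all six coincide. The same argument applies to the leptons. Only the baryon number $\mathsf B$ and the lepton number $\mathsf L$ remain.

Four commuting color generators can be brought into the Cartan subalgebra by a constant color rotation. The general solution is then
\begin{equation}
\boxed{\kappa_j^\mu=q_j\,\alpha^\mu+\mathsf B_j\,\beta^\mu+\mathsf L_j\,\lambda^\mu+t^3_j\,\rho^\mu+t^8_j\,\omega^\mu ,}
\label{SM}
\end{equation}
where $q_j$ is the electric charge and $t_j^3$, $t_j^8$ are the color weights. The twenty real parameters are arbitrary. Every choice gives a renormalizable theory with the perturbative predictions of the standard model, including lepton universality. The $W^\pm$ bosons are asymmetric when $\alpha\ne0$, but their mass is unrelated to $\alpha$.

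Equation (\ref{SM}) implies
\begin{equation}
\kappa_e=\kappa_\mu=\kappa_\tau,\qquad\kappa_d=\kappa_s=\kappa_b\ \ (\text{at fixed color}),\qquad\kappa_Z=\kappa_{\rm Higgs}=0 ,
\end{equation}
where the subscripts label particles. Each of these relations contradicts the mass formula (\ref{massformula}). This conclusion does not use the positivity of the energy. The relation among quarks also holds if the neutrinos are massless.

\textit{Remark.} By Eq.~(\ref{X}), if translations and the transformations (\ref{lawG}) are exact quantum symmetries, then so is $e^{iKy}$. Electroweak instantons violate $\mathsf B+\mathsf L$ \cite{tho76}. Once they are taken into account, we must set $\lambda=-\beta$ in Eq.~(\ref{SM}).

\section{Conclusion}
\label{con}

We showed that the equivalence between the asymmetric and the standard QED is a special case of a general rigidity property. A local theory that is translation invariant, obeys the energy bound (D), and is Lorentz covariant with any space-time dependent matrix is an ordinary relativistic theory whose four-momentum has been shifted by conserved charges. These charges need not be postulated, since the commutator of a translation with a Lorentz transformation generates them. The same structure holds for the actions of non-abelian gauge theories.

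This settles several questions raised in Ref.~\cite{rig2}. Asymmetric electroweak and strong interactions exist, and for the standard model they are listed in Eq.~(\ref{SM}). They bring no new source of CP violation, no difference between the lifetimes of particles and antiparticles, and no alternative to the Higgs mechanism. The identification of $\kappa^2$ with the squared mass is not needed for the equivalence, and it cannot be maintained for the known particles.

The two theorems have different scopes. Theorem 1 is non-perturbative, but it concerns finitely many pointlike fields on a Hilbert space. Theorem 2 includes gauge fields, but the quantum equivalence it yields is a statement of perturbation theory. Both assume linear transformation laws in flat space-time, so the gravitational coupling to $\kappa^0$ proposed in Ref.~\cite{rig2} is not covered. Within these assumptions, an observable effect of the asymmetry requires the translation or the Lorentz symmetry to be broken.

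\end{document}
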